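# A short proof of the shear parametrization of Teichmüller spaces of infinite Riemann surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Šarić and Whitney proved that the shears along a bounded ideal triangulation identify the Teichmüller space of an infinite Riemann surface, real-analytically, with a closed subspace of $\ell^\infty$. We give a short proof by writing down the inverse map. One elementary formula for a Beltrami coefficient gives both the image of the shear map and the analyticity of its inverse.

## 1. The theorem

Let $X=\mathbb H/\Gamma$ be a hyperbolic Riemann surface with a locally finite triangulation $\mathcal T$ by ideal geodesic triangles. Let $E$ be the set of edges. The two triangles adjacent to a lift of an edge $g$ form a quadrilateral with vertices $Q_g=(z_1,z_2,z_3,z_4)$. We list them counterclockwise, so that the lift of $g$ joins $z_2$ to $z_4$. The *shear* of $g$ is $b(g)=\log\operatorname{cr}Q_g$, where

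$$\operatorname{cr}(z_1,z_2,z_3,z_4)=\frac{(z_3-z_2)(z_4-z_1)}{(z_2-z_1)(z_4-z_3)}.$$

Thus $\operatorname{cr}(-p,0,q,\infty)=q/p$. The cross-ratio of four distinct points is never $0$, $-1$ or $\infty$.

The triangulation is *bounded* if both ends of every edge go to punctures, there is a bound $d$ on the number of edge ends at each puncture, and $b\in\ell^\infty(E,\mathbb R)$.

Let $M(X)$ be the open unit ball in the space of bounded $\Gamma$-invariant Beltrami coefficients on $\mathbb H$. For $\mu\in M(X)$, let $f^\mu$ be the quasiconformal self-map of $\mathbb H$ with coefficient $\mu$ that fixes $0,1,\infty$. The Teichmüller space $T(X)$ consists of the classes $[\mu]$, where $[\mu]=[\nu]$ if $f^\mu=f^\nu$ on $\widehat{\mathbb R}$. The *shear map* $\sigma$ is defined by

$$\sigma[\mu](g)=\log\operatorname{cr}f^\mu(Q_g).$$

Let $S\subset\ell^\infty(E,\mathbb R)$ be the closed subspace of functions whose sum over the edge ends at each puncture is zero. An edge with both ends at the same puncture is counted twice.

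**Theorem** (Šarić–Whitney [SW, Theorems 1.3 and 1.4]). *If $\mathcal T$ is bounded, then $\sigma$ is a bijection from $T(X)$ onto $S$, and both $\sigma$ and $\sigma^{-1}$ are real-analytic. In particular, $\sigma$ is a homeomorphism. The covering group of the surface $\sigma^{-1}(0)$ is conjugate to a subgroup of $PSL_2(\mathbb Z)$.*

### Previous work

The only earlier proof I know is the one in [SW]. It has three stages.

1. The image is determined using the quasisymmetry criterion of Parlier and Šarić [PS], which builds on work of Penner and Sullivan [P] and of Šarić [S1, S2].
2. Continuity in both directions is deduced from the description of the Teichmüller topology by shears in [S1], together with estimates on fans of edges.
3. Both maps are extended holomorphically. For the inverse, the hyperbolic plane is bent in $\mathbb H^3$. Cancellation estimates for long products of rotations show that the bent boundary map is injective. The $\lambda$-lemma and the equivariant Słodkowski theorem are then applied.

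### What is new

The new contribution is the proof. Its main step is the following statement.

**Proposition.** *There is an explicit real-analytic map $S\to M(X)$, $s\mapsto\mu_s$, such that $\sigma[\mu_s]=s$ for all $s\in S$. It is given by formula (7) below.*

The Proposition replaces stages 1 and 2 and the whole bending argument. No result of [SW], [PS], [P], [S1] or [S2] is used, and there is no preliminary reduction to zero shears.

The idea of cutting along the dual graph and mapping the resulting cells along vertical lines comes from Šarić, Wang and Wolfram [SWW, §5], who were inspired by Kahn and Markovic [KM]. It is used in [SWW] to extend circle homeomorphisms with square-summable diamond shears. The weights in (4) are a form of the horocyclic lengths in [P, PS]. Here we parametrize the cells so that the Beltrami coefficient is an elementary function of two bounded linear functions of $s$. This makes analyticity immediate. The construction is proved in full below.

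### Tools

Apart from basic hyperbolic geometry and basic properties of quasiconformal maps, we use three classical facts. The first two underlie the analytic structure of $T(X)$ and are also used in [SW].

**(A) Ahlfors–Bers** [AB]. Let $B$ be the open unit ball of $L^\infty(\mathbb C)$. Each $\mu\in B$ is the Beltrami coefficient of a unique quasiconformal homeomorphism $w^\mu$ of $\widehat{\mathbb C}$ fixing $0,1,\infty$. For each $z\in\mathbb C$, the function $\mu\mapsto w^\mu(z)$ is holomorphic.

**(B) Bers** (see [N, Chapter 3] or [GL, Chapter 6]). The projection $M(X)\to T(X)$ is holomorphic and has a holomorphic section near every point of $T(X)$.

**(C) Schottky** (see [Ah, Chapter 1]). Suppose $\varphi$ is holomorphic in the unit disc, omits the values $\pm\pi i$, and satisfies $|\varphi(0)|\le m$. Then $|\varphi(\zeta)|\le C(m,\rho)$ for $|\zeta|\le\rho<1$.

## 2. The shear map

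**Lemma.** *The map $\sigma$ is a real-analytic injection from $T(X)$ into $S$.*

*Proof.* **Boundedness and analyticity.** By (A), the function $\mu\mapsto\operatorname{cr}w^\mu(Q_g)$ is holomorphic on the ball $B$. It omits $0$ and $-1$. Hence it has a holomorphic logarithm $L_g$ with $L_g(0)=b(g)$, and $L_g$ omits $\pm\pi i$. Applying (C) to $\zeta\mapsto L_g(\zeta\mu/\|\mu\|)$ gives

$$|L_g(\mu)|\le C(\|b\|_\infty,\rho)\qquad\text{for all }g\in E\text{ and }\|\mu\|\le\rho<1.$$

By Cauchy's estimates, the Taylor series of the $L_g$ at any point of $B$ converge geometrically on a small ball, uniformly in $g$. So

$$L=(L_g)_{g\in E}:B\to\ell^\infty(E,\mathbb C)$$

is holomorphic.

Extend $\mu\in M(X)$ to $\mu^*\in B$ by $\mu^*(\bar z)=\overline{\mu(z)}$. This operation is a real-linear isometry, and $w^{\mu^*}$ extends $f^\mu$. The function $\operatorname{Im}L_g(\mu^*)$ is continuous, takes values in $2\pi\mathbb Z$, and vanishes at $\mu=0$. It therefore vanishes identically, and $\sigma[\mu]=L(\mu^*)$. Composing with the local sections in (B) shows that $\sigma:T(X)\to\ell^\infty(E,\mathbb R)$ is real-analytic.

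**Zero sums.** Let $f=f^\mu$, and consider a puncture with $n$ edge ends. Choose coordinates in the source and target so that the puncture lifts to $\infty$, its stabilizer is generated by $z\mapsto z+1$, and $f(\infty)=\infty$. The lifted edges ending at $\infty$ are vertical lines over points $x_j$, with $x_j<x_{j+1}$ and $x_{j+n}=x_j+1$.

The map $f$ conjugates $z\mapsto z+1$ to an element of $PSL_2(\mathbb R)$ whose only fixed point on $\widehat{\mathbb R}$ is $\infty$, that is, to a translation. So the widths $l_j=f(x_{j+1})-f(x_j)$ are $n$-periodic. The shears at the puncture are $\log(l_j/l_{j-1})$ for $1\le j\le n$, and their sum is zero.

**Injectivity.** Suppose $\sigma[\mu]=\sigma[\nu]$. Choose $m\in PSL_2(\mathbb R)$ such that $m\circ f^\mu=f^\nu$ on the vertices of one lifted triangle. Three points and a cross-ratio determine the fourth point. So the equality spreads to adjacent triangles and, by local finiteness, to all triangles. The vertices are dense in $\widehat{\mathbb R}$, since otherwise all triangles would lie on one side of some geodesic. Thus $m\circ f^\mu=f^\nu$ on $\widehat{\mathbb R}$, and the normalization gives $m=\mathrm{id}$. ∎

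In particular, $b=\sigma[0]$ belongs to $S$.

## 3. The inverse map

We now prove the Proposition. For $s\in S$, let $X_s$ be the surface obtained by gluing the triangles of $\mathcal T$ isometrically, in the same pattern, with shears $s$. Then $X_b=X$. Each $X_s$ is oriented and has a metric of curvature $-1$, which we do not yet know to be complete.

We will cut $X_s$ into half-strips whose gluing rules do not depend on $s$.

### Step 1. The model cell

For $a\in\mathbb R$, the ideal quadrilateral $R_a=(-e^{-a/2},0,e^{a/2},\infty)$ has shear $a$ along the imaginary axis. The half-turn $z\mapsto-1/z$ about $i$ exchanges its two triangles. The right triangle has centre $c_a=e^{a/2+i\pi/3}$, so the left one has centre $-1/c_a$. Parametrize the geodesic segment between these centres by

$$\gamma_a(t)=i\,\frac{1+tk_a}{1-tk_a},\qquad k_a=\frac{c_a-i}{c_a+i},\qquad -1\le t\le1. \tag{1}$$

Then $\gamma_a(0)=i$, $\gamma_a(1)=c_a$ and $\gamma_a(-t)=-1/\gamma_a(t)$. Since $c_a$ lies in the open first quadrant, we have $|k_a|<1$ and $\operatorname{Im}k_a<0$. Therefore

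$$\gamma_a'(t)=\frac{2ik_a}{(1-tk_a)^2},\qquad \operatorname{Re}\gamma_a'(t)=\frac{-2\,(1-t^2|k_a|^2)\operatorname{Im}k_a}{|1-tk_a|^4}>0. \tag{2}$$

So the segment is a graph over an interval of the real axis. The *cell* $C_a$ is the closed region vertically above it. It is the geodesic triangle with vertices $\gamma_a(-1)$, $\gamma_a(1)$ and $\infty$.

### Step 2. Cutting $X_s$ into cells

Let $\vec E$ be the set of edge ends. For $h\in\vec E$, write $s(h)$ for the value of $s$ on its edge, and $\bar h$ for the other end of that edge.

The *chart of $h$* lays out the triangles on the two sides of the edge as $R_{s(h)}$, preserving orientation, with $h$ pointing to $\infty$. (They may be two copies of the same triangle of $X_s$.) Let $h^+$ be the next edge end around the same puncture. In this chart it is the upper end of the vertical line over $e^{s(h)/2}$. The changes from the chart of $h$ to the charts of $\bar h$ and $h^+$ are, respectively,

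$$z\mapsto-1/z\qquad\text{and}\qquad z\mapsto e^{-(s(h)+s(h^+))/2}\,\bigl(z-e^{s(h)/2}\bigr). \tag{3}$$

Indeed, the second map takes the right triangle of $R_{s(h)}$ to the left triangle of $R_{s(h^+)}$ and fixes $\infty$.

Mark the point $i$ on each edge. This is the same point in the charts of $h$ and $\bar h$, and it divides the edge into two halves. In each triangle, join the centre by geodesics to the three vertices and the three marked points. This cuts the triangle into six pieces, each bordering one half-edge. The two pieces bordering the half-edge with end $h$ form the cell $C_{s(h)}$ in the chart of $h$.

Thus $X_s$ is assembled from a locally finite family of cells, one for each $h$. The maps (3) glue the base of cell $h$ to the base of cell $\bar h$, and the right side of cell $h$ to the left side of cell $h^+$.

### Step 3. Making the gluing independent of $s$

Choose one edge end at each puncture, once and for all. Define $u_s:\vec E\to\mathbb R$ by setting $u_s=0$ at the chosen ends and

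$$u_s(h^+)=u_s(h)-\tfrac12\bigl(s(h)+s(h^+)\bigr). \tag{4}$$

This is consistent, because the total decrease around a puncture is the sum of $s$ at that puncture, which is zero. The map $s\mapsto u_s$ is linear, and $\|u_s\|_\infty\le d\,\|s\|_\infty$.

Parametrize cell $h$ of $X_s$ by a half-strip:

$$P_s(h,t,r)=\gamma_{s(h)}(t)+i\,e^{u_s(h)}\,r,\qquad -1\le t\le1,\quad r\ge0. \tag{5}$$

The first map in (3) sends $\gamma_{s(h)}(t)$ to $\gamma_{s(h)}(-t)$. The second sends the centre $\gamma_{s(h)}(1)$ to the centre $\gamma_{s(h^+)}(-1)$, and by (4) its derivative is $e^{u_s(h^+)-u_s(h)}$. In the coordinates (5), the gluing rules are therefore

$$(h,t,0)\sim(\bar h,-t,0),\qquad (h,1,r)\sim(h^+,-1,r). \tag{6}$$

These rules do not involve $s$. Hence the maps $P_s\circ P_b^{-1}$ on the cells fit together to a homeomorphism

$$F_s:X\to X_s.$$

The edges of the triangulation are given by $t=0$. So $F_s$ maps each edge and each triangle onto the corresponding one.

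### Step 4. The map $F_s$ is quasiconformal and realizes $s$

Fix $s\in S$. The triples $(s(h),u_s(h),t)$ lie in a compact subset of $\mathbb R^2\times[-1,1]$. The derivative of (5) with respect to $(t,r)$ is a continuous function of this triple alone. Its determinant is $e^{u_s(h)}\operatorname{Re}\gamma'_{s(h)}(t)$, which is positive by (2). So this derivative and its inverse are uniformly bounded. By the same compactness, $\operatorname{Im}P_s$ is uniformly comparable to $1+r$.

It follows that on all cells the hyperbolic metric of $X_s$ is uniformly comparable to

$$\frac{dt^2+dr^2}{(1+r)^2}.$$

The same holds for $X=X_b$. A geodesic segment in either surface splits into finitely many pieces lying in cells. Hence $F_s$ is bi-Lipschitz. It also preserves orientation.

Since $X$ is complete, so is $X_s$, and its universal cover is isometric to $\mathbb H$. A lift of $F_s$ is then a bi-Lipschitz, hence quasiconformal, self-map of $\mathbb H$. Let $\mu_s\in M(X)$ be its Beltrami coefficient. The lift equals $f^{\mu_s}$ up to postcomposition by a Möbius map. It maps each lifted triangle onto the corresponding ideal triangle, so its boundary extension sends $Q_g$ to a quadruple with shear $s(g)$. Thus $\sigma[\mu_s]=s$.

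### Step 5. The coefficient $\mu_s$ is analytic in $s$

Work in the charts of $h$ on $X$ and $X_s$. Differentiating $F_s\circ P_b=P_s$ in $t$ and in $r$ gives

$$\partial F_s\cdot\gamma'_{b(h)}+\bar\partial F_s\cdot\overline{\gamma'_{b(h)}}=\gamma'_{s(h)},\qquad \partial F_s-\bar\partial F_s=e^{u_s(h)-u_b(h)}.$$

Solving for $\mu_s=\bar\partial F_s/\partial F_s$, we find that at the point $P_b(h,t,r)$

$$\boxed{\;\mu_s=\frac{A_s-A_b}{A_s+\overline{A_b}},\qquad\text{where}\quad A_s(h,t)=e^{-u_s(h)}\,\gamma'_{s(h)}(t).\;} \tag{7}$$

Let $\mathcal A$ be the Banach algebra of bounded continuous complex functions on $\vec E\times[-1,1]$, with $\vec E$ discrete. An element of $\mathcal A$ defines a Beltrami differential on $X$, cell by cell, in the charts of $X$. This gives an isometric linear embedding of $\mathcal A$ in the space of bounded Beltrami differentials, and the embedding does not depend on $s$.

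The functions $s(h)$ and $u_s(h)$ define bounded linear maps $S\to\mathcal A$. By (1), (2) and (7), $\mu_s$ is obtained from them and from fixed elements of $\mathcal A$ by sums, products, exponentials, and inversion of the three elements

$$c_{s(h)}+i,\qquad 1-tk_{s(h)},\qquad A_s+\overline{A_b}.$$

These three are bounded away from zero by the compactness in Step 4, since $\operatorname{Im}c_a>0$, $|k_a|<1$ and $\operatorname{Re}\gamma_a'>0$. In a Banach algebra, the exponential is holomorphic, and so is inversion on the open set of invertible elements. Hence $s\mapsto\mu_s$ is real-analytic. This proves the Proposition. ∎

## 4. Proof of the Theorem

By the Lemma, $\sigma:T(X)\to S$ is injective and real-analytic. By the Proposition and (B), the map $s\mapsto[\mu_s]$ is a real-analytic right inverse of $\sigma$. So $\sigma$ is bijective, and its inverse is real-analytic.

The surface $\sigma^{-1}(0)$ is $X_0$. In its lifted triangulation, adjacent triangles are reflections of each other in their common side. After one triangle is moved to $(0,1,\infty)$, this is the Farey triangulation. Its group of orientation-preserving symmetries is $PSL_2(\mathbb Z)$, which therefore contains the covering group. ∎

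## 5. Two by-products

Two main ingredients of the original proof now follow from the construction.

**Complex shears.** Fix $s_0\in S$. By Step 5, formula (7) defines a holomorphic map $s\mapsto\mu_s\in M(X)$ on a small ball $U$ about $s_0$ in $S+iS\subset\ell^\infty(E,\mathbb C)$. Put $\nu_s=\mu_s$ on $\mathbb H$, and $\nu_s(z)=\overline{\mu_{\bar s}(\bar z)}$ on the lower half-plane. Then $\nu_s\in B$ is $\Gamma$-invariant and holomorphic in $s$.

The identity $L(\nu_s)=s$ holds for real $s$, so it holds on $U$ by the identity theorem. Thus the developing map of the complex shears $s$ is, up to a Möbius map, the restriction of the homeomorphism $w^{\nu_s}$ to the vertices. In particular it is injective. Moreover, $s\mapsto[\nu_s]$ extends $\sigma^{-1}$ holomorphically into quasi-Fuchsian space. These are the conclusions of the bending argument in [SW, §7.4].

**The Parlier–Šarić criterion.** In Steps 1–4, the punctures and the bound $d$ were needed only to find a bounded solution of (4). Take instead $X=\mathbb H$ with the Farey triangulation. Suppose that all sums of $s$ over consecutive edges at a common vertex are bounded in absolute value by one constant. Then $s$ and $u_s$ are bounded by that constant. So Steps 1–4 give a bi-Lipschitz self-map of $\mathbb H$ realizing $s$, and its boundary map is quasisymmetric. This is the criterion from [PS] that is quoted in [SW].
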